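\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{mathtools}
\usepackage[french,english]{babel}
\numberwithin{equation}{section}

\newcommand{\vp}{\varphi}
\newcommand{\de}{\partial}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\oD}{\overline{\mathbb D}}
\newcommand{\cK}{\mathcal K}
\newcommand{\cA}{\mathcal A}
\newcommand{\tl}{\tilde\ell}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title[The topological classification problem]{The topological classification problem for semigroups of holomorphic self-maps of the unit disc}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 37C15, 30D05, 03E15; Secondary 30C35, 37C10}
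\keywords{Semigroups of holomorphic functions; topological conjugation; complete orbit equivalence relation}

\begin{document}
\maketitle

\selectlanguage{french}
\begin{abstract}
Nous montrons que la classification topologique des semi-groupes holomorphes du disque unit\'e a exactement la m\^eme complexit\'e que celle des espaces m\'etriques compacts. Il en va de m\^eme pour les applications holomorphes du disque dans lui-m\^eme.
\end{abstract}

\selectlanguage{english}
\begin{abstract}
To every compact metric space we attach a one-parameter semigroup of holomorphic self-maps of the unit disc, in such a way that two of these semigroups are topologically conjugated exactly when the spaces are homeomorphic. Hence topological conjugation of holomorphic semigroups is a complete orbit equivalence relation. This holds within each dynamical type, in every non-empty open set of semigroups, and for single holomorphic self-maps. In the elliptic case all our semigroups have the same boundary dynamics. In contrast, the boundary life-time is a complete invariant for elliptic semigroups which are continuous on the closed disc, have no boundary fixed points and are not groups.
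\end{abstract}

\tableofcontents

\section{Introduction}

Inside the unit disc $\D$, the dynamics of a continuous one-parameter semigroup $(\vp_t)$ of holomorphic self-maps (a {\sl semigroup}, for short) is very simple. Unless $(\vp_t)$ is a group of elliptic automorphisms, all trajectories converge to one point of $\oD$, the Denjoy\,--\,Wolff point. The K\oe nigs function linearizes the semigroup, and reduces the holomorphic classification to the comparison of plane domains up to affine maps. There are four {\sl types}: elliptic, hyperbolic, parabolic of positive hyperbolic step and parabolic of zero hyperbolic step. We refer to \cite{Book} for this theory.

The topological classification was taken up by Bracci, Contreras and D\'iaz-Madrigal in \cite{BCD}. Two semigroups $(\vp_t)$, $(\vp_t')$ are {\sl topologically conjugated} if $f\circ\vp_t=\vp'_t\circ f$ for some homeomorphism $f$ of $\D$ and all $t\geq0$. They proved that, elliptic groups aside, $f$ extends to the boundary outside an exceptional set, which is empty in the elliptic case. From this they derived a list of topological invariants: the life-time $T(\zeta)$ that the trajectory of $\zeta\in\de\D$ spends on the boundary, the maximal contact arcs, the regular and super-repelling boundary fixed points, and the boundary points of continuity.

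One would like to know whether this list is complete and, if not, what a complete list would look like. In this paper we show that a complete system of invariants must be rich enough to classify all compact metric spaces, of any dimension.

To state the result, let $H:=\prod_{k\geq1}[0,2^{-k}]$ be the Hilbert cube, with the supremum norm, and let $\cK$ be the space of its non-empty compact subsets, with the Hausdorff distance. Every non-empty compact metric space is homeomorphic to an element of $\cK$. The set of semigroups carries the topology of uniform convergence on compact subsets of $[0,+\infty)\times\D$.

\begin{theorem}\label{main}
Let $(\vp_t)$ be a semigroup which is not an elliptic group, and let $\mathcal U$ be a neighborhood of $(\vp_t)$. There is a continuous map
\[
\cK\ni Z\longmapsto(\vp^Z_t)\in\mathcal U,
\]
whose values have the same type as $(\vp_t)$ and the same (angular) derivative at the Denjoy\,--\,Wolff point, such that for all $Z,Z'\in\cK$ the following are equivalent:
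\begin{enumerate}
\item $Z$ and $Z'$ are homeomorphic;
\item the semigroups $(\vp^Z_t)$ and $(\vp^{Z'}_t)$ are topologically conjugated;
\item the maps $\vp^Z_1$ and $\vp^{Z'}_1$ are topologically conjugated.
\end{enumerate}
\end{theorem}

By a theorem of Zielinski \cite{Zi}, homeomorphism of compact metric spaces is a {\sl complete orbit equivalence relation}: every classification problem given by a Borel action of a Polish group reduces to it (see Section \ref{borel}). Theorem \ref{main} therefore determines the exact complexity of our problem.

\begin{corollary}\label{complete}
Topological conjugation is a complete orbit equivalence relation on each of the following spaces:
\begin{enumerate}
\item the semigroups of any one of the four types;
\item any non-empty open set of semigroups;
\item the holomorphic self-maps of $\D$, and the univalent ones.
\end{enumerate}
In particular, in each case the relation is not Borel, and it has no Borel complete invariants in the form of numbers or of countable structures up to isomorphism.
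\end{corollary}

For instance, by \cite{Sa}, classifying semigroups is exactly as hard as classifying all separable $C^*$-algebras.

Our second theorem concerns the invariants of \cite{BCD}. They suffice when the boundary behavior is tame, but they do not distinguish any two of the elliptic semigroups $(\vp^Z_t)$.

\begin{theorem}\label{boundary}
Let $(\vp_t)$, $(\vp'_t)$ be elliptic semigroups, not groups, with life-time functions $T$, $T'$.
\begin{enumerate}
\item Assume that neither has boundary fixed points and that all the maps $\vp_t$, $\vp'_t$ extend continuously to $\oD$. Then the semigroups are topologically conjugated if and only if $T'\circ g=T$ for some homeomorphism $g$ of $\de\D$.
\item Assume that both belong to one of the families constructed for Theorem \ref{main}. Then there is a homeomorphism $g$ of $\de\D$ such that $T'\circ g=T$ and $g(\vp_t(\zeta))=\vp'_t(g(\zeta))$ whenever $\zeta,\vp_t(\zeta)\in\de\D$. Moreover, $g$ matches the maximal contact arcs, the boundary regular fixed points, the super-repelling fixed points of each type and the boundary points of continuity of the two semigroups.
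\end{enumerate}
\end{theorem}

Obstructions to topological classification have been found in other parts of dynamics. Hjorth \cite{Hj} showed that homeomorphisms of the square cannot be classified by countable structures. For diffeomorphisms, Foreman and Gorodetski \cite{FG} ruled out complete numerical invariants in dimension at least two and proved that conjugation is not Borel in dimension at least five; Peng \cite{Pe} ruled out countable structures in dimension at least two. Completeness was proved for homeomorphisms of the Hilbert cube by Bruin and Vejnar \cite{BV}, and for minimal compact systems by Dai, Deng, Shi, Wu and Yang \cite{DDSWY}. These constructions use local perturbations or a rich phase space. Neither is available for holomorphic maps of $\D$, and we know of no earlier result of this kind for them. Closer in spirit to our setting are the functional moduli found by Le Roux \cite{LR} for plane flows with a Reeb component.

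We use from \cite{BCD} the fact that conjugations can be read in the holomorphic model (Section \ref{prel}). In Section \ref{brush} we construct the complement of the K\oe nigs domain of $(\vp^Z_t)$. It consists of uncountably many half-lines, the {\sl hairs}, which do not depend on $Z$, and of countably many isolated half-lines, the {\sl slits}. Each hair carries a continuous map $b:H\to H$, and the lengths of the nearby slits record the set $b(Z)$. For a generic hair $b$ is injective, and this allows us to recover $Z$ (Section \ref{converse}).

The main difficulty is to turn an arbitrary homeomorphism $Z\to Z'$ into a conjugation, because a conjugation must respect the order of the hairs and can change their lengths only by a continuous function. This is done in Section \ref{forward} by a back-and-forth argument. It is inspired by the uniqueness theorems for the Lelek fan \cite{BO,Ch}, for straight brushes \cite{AO} and for Lelek functions \cite{DM}. There only real lengths have to be matched. Here the data lie in an infinite-dimensional partially ordered space, and the {\sl ramps} of Section \ref{brush} are what makes an order-preserving matching possible.

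Theorem \ref{main} and Corollary \ref{complete} are proved in Section \ref{proofmain}, and Theorem \ref{boundary} in Section \ref{elliptic}.

\section{Preliminaries}\label{prel}

\subsection{Semigroups and models}
A semigroup $(\vp_t)$ which is not an elliptic group has a {\sl holomorphic model} $(\Omega,h,\Phi_t)$; see \cite[Thm. 3.4]{BCD} or \cite[Ch. 9]{Book}. This means that $h:\D\to\Omega$ is univalent, $h\circ\vp_t=\Phi_t\circ h$, $\bigcup_{t\geq0}\Phi_{-t}(h(\D))=\Omega$, and one of the following holds:
\begin{itemize}
\item $(\vp_t)$ is non-elliptic, $\Omega=I+i\R$ for an open interval $I\subseteq\R$, and $\Phi_t(w)=w+it$;
\item $(\vp_t)$ is elliptic, $\Omega=\C$, and $\Phi_t(w)=e^{\lambda t}w$ with ${\sf Re}\,\lambda<0$.
\end{itemize}
The pair $(\Omega,\Phi_t)$ determines the type and the derivative at the Denjoy\,--\,Wolff point.

To treat both cases together, we write $(x,y)$ for $x+iy$ in the first case. In the second we put $I:=\R/2\pi\mathbb Z$ and write $(x,y)$ for $e^{ix+\lambda y}$. Thus $\Omega$, with the origin removed in the elliptic case, is identified with $I\times\R$, and
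\[
\Phi_t(x,y)=(x,y+t).
\]
We call $x$ the {\sl abscissa} and $y$ the {\sl height}. The {\sl omitted set} $B:=\Omega\setminus h(\D)$ has the form $\{(x,y):y\leq\psi(x)\}$ for a function $\psi:I\to[-\infty,+\infty)$.

Conversely, let $B\subset I\times\R$ be a non-empty closed set of this form, with $\psi$ bounded from above. The flow pushes every compact subset of $\Omega\setminus B$ into the simply connected region above the height $\sup\psi$ (which includes the origin in the elliptic case). So $\Omega\setminus B$ is a simply connected domain different from $\C$. If $h$ is a Riemann map onto it, then $\vp_t:=h^{-1}\circ\Phi_t\circ h$ is a semigroup with model $(\Omega,h,\Phi_t)$.

The next lemma is essentially \cite[Prop. 3.3, Lemmas 5.1 and 8.1]{BCD}.

\begin{lemma}\label{model}
Let $(\vp_t)$, $(\vp'_t)$ have models $(\Omega,h,\Phi_t)$, $(\Omega,h',\Phi'_t)$ with the same $I$, and omitted sets $B,B'\subset I\times\R$.
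\begin{enumerate}
\item Let $u$ be a homeomorphism of $I$ and let $v:I\to\R$ be continuous. If $\tau(x,y):=(u(x),y-v(x))$ maps $B$ onto $B'$, then the semigroups are topologically conjugated.
\item If $\vp_1$ and $\vp'_1$ are topologically conjugated, then $\tau(B)=B'$ for some homeomorphism $\tau$ of $I\times\R$ commuting with $(x,y)\mapsto(x,y+1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) In the elliptic case $v$ is bounded, so $\tau$ extends to a homeomorphism fixing the origin. In both cases $h'^{-1}\circ\tau\circ h$ is a conjugation.

(2) Let $f\circ\vp_1=\vp'_1\circ f$. The homeomorphisms
\[
\Phi'_{-n}\circ h'\circ f\circ h^{-1}\circ\Phi_n:\Phi_{-n}(h(\D))\to\Phi'_{-n}(h'(\D)),\qquad n=0,1,\dots,
\]
extend one another. They define a homeomorphism $\tau$ of $\Omega$ with $\tau\circ\Phi_1=\Phi'_1\circ\tau$ and $\tau(h(\D))=h'(\D)$. In the elliptic case $\tau$ fixes the origin.
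\end{proof}

\subsection{Boundary trajectories}
The following facts are needed only in Section \ref{elliptic}. For (1) see \cite{Gu}; for (2) see \cite[Section 4.3]{BCD} and \cite[Ch. 13]{Book}.

\begin{theorem}\label{known}
Let $(\vp_t)$ be an elliptic semigroup, not a group, and let $h,\psi$ be as above.
\begin{enumerate}
\item At every $\zeta\in\de\D$ the angular limits $\vp_t(\zeta)$ and $h(\zeta)\in\C\cup\{\infty\}$ exist, and $t\mapsto\vp_t(\zeta)$ is continuous. The point $\zeta$ is a boundary fixed point if and only if $h(\zeta)=\infty$, and in that case every $\vp_t$ has an unrestricted limit at $\zeta$.
\item For every $x\in I$ the limit $\beta(x):=\lim_{y\downarrow\psi(x)}h^{-1}(x,y)\in\de\D$ exists. On each connected component of $\{\psi=-\infty\}$ the map $\beta$ is constant, and its value is a boundary fixed point. This point is regular if the component is a non-degenerate interval, and super-repelling (of {\sl first type}, in the terminology of \cite{BCD}) otherwise.
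\end{enumerate}
\end{theorem}

The {\sl life-time} of $\zeta\in\de\D$ is $T(\zeta):=\sup\{t\geq0:\vp_t(\zeta)\in\de\D\}$. If $h(\zeta)=(x,y)$ is finite, then $\vp_t(\zeta)\in\D$ exactly when $y+t>\psi(x)$, and then $\vp_t(\zeta)=h^{-1}(x,y+t)$. Hence
\begin{equation}\label{life}
T(\zeta)=\psi(x)-y,\qquad \vp_{T(\zeta)}(\zeta)=\beta(x).
\end{equation}

\subsection{Borel reducibility}\label{borel}
Let $E$, $E'$ be equivalence relations on standard Borel spaces. One says that $E$ {\sl reduces} to $E'$ if there is a Borel map $F$ such that $a\,E\,b\Leftrightarrow F(a)\,E'\,F(b)$. An {\sl orbit equivalence relation} is the relation of lying in the same orbit of a Borel action of a Polish group. We call $E$ a {\sl complete orbit equivalence relation} if $E$ reduces to some orbit equivalence relation and every orbit equivalence relation reduces to $E$. Such an $E$ is not Borel, and it reduces neither to equality of real numbers nor to isomorphism of countable structures; see \cite{Gao,Hj}.

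\begin{theorem}[Zielinski \cite{Zi}]\label{ziel}
The homeomorphism relation on $\cK$ is a complete orbit equivalence relation.
\end{theorem}

\section{The brush of a compact space}\label{brush}

\subsection{Labels}
For $Z\in\cK$, let $S_Z$ be the space of continuous maps $Z\to H$, with the supremum norm. It is a complete separable metric space, and $\|b\|\leq1$ for all $b\in S_Z$. Put $P_Z:=S_Z\times\R$. For $p=(b,c)$ and $q=(b',c')$ in $P_Z$, $s\in\R$ and $t\in[0,1]$, define
\begin{gather*}
d(p,q):=\|b-b'\|+|c-c'|,\qquad p\preceq q\iff\|b-b'\|\leq c'-c,\\
p+s:=(b,c+s),\qquad R_tp:=((1-t)b,\,c+t).
\end{gather*}
The relation $\preceq$ is the closed partial order familiar from the theorems of Bishop\,--\,Phelps and Ekeland. The translations $p\mapsto p+s$ preserve $d$ and $\preceq$, and commute with $R_t$. The first component of $R_1p$ is always $0$. The restriction $P_H\ni p\mapsto p|_Z:=(b|_Z,c)$ preserves $\preceq$, does not increase $d$, and commutes with $R_t$.

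\begin{lemma}\label{labels}
Let $p,q\in P_Z$ and $0\leq t\leq t'\leq1$.
\begin{enumerate}
\item If $d(p,q)\leq\varepsilon$, then $p\preceq q+\varepsilon$.
\item $p\preceq R_tp\preceq R_{t'}p$, \ $d(R_tp,R_{t'}p)\leq2(t'-t)$, \ and \ $d(R_tp,R_tq)\leq d(p,q)$.
\item If $\hat p\in P_H$ and $\hat p|_Z\preceq q$, then $q=\hat q|_Z$ for some $\hat q\in P_H$ with $\hat p\preceq\hat q$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) and (2) are immediate from the definitions. For (3), write $\hat p=(b,c)$ and $q=(b',c+r)$. By Tietze's theorem, extend the $k$-th coordinate $b'_k$ of $b'$ to a continuous function $H\to[0,2^{-k}]$. Then replace it by the median of $b_k-r$, $b'_k$, $b_k+r$. This does not change it on $Z$, keeps its values in $[0,2^{-k}]$, and brings it within $r$ of $b_k$.
\end{proof}

Fix a countable dense set $S^0\subset S_H$ which is stable under multiplication by the rationals in $[0,1]$, and put $\Lambda:=S^0\times\Q$. A {\sl word over} $p\in\Lambda$ is a sequence $q_1,\dots,q_{2m+1}$ in $\Lambda$, $m\geq0$, with $p\preceq q_i$ for all $i$, together with a positive integer, called the {\sl color}, for each even index. There are countably many words over $p$. We list them as $W_0(p),W_1(p),\dots$, so that each occurs infinitely often.

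\subsection{Cells}
We now define a family of subintervals of $[0,1]$, called {\sl cells}. Some are closed and are called {\sl nodes}; the others are open and are called {\sl gaps}. Each cell $X$ has a level and a label $\ell(X)\in\Lambda$, and each gap also has a color.

The only cell of level $0$ is the node $[0,1]$, with label $(0,0)$. Gaps are never subdivided. A node of level $n$ with label $p$ is partitioned into finitely many intervals of equal length, alternately nodes and gaps, the first and the last being nodes. These are its {\sl children}, and they have level $n+1$. From left to right, they are:
\begin{itemize}
\item the {\sl left ramp}: nodes with labels $R_tp$, for $t=1,\,1-2^{-n},\dots,2^{-n},\,0$;
\item alternating nodes and gaps, with the labels and colors of $W_n(p)$;
\item the {\sl right ramp}: nodes with labels $R_tp$, for $t=0,\,2^{-n},\dots,1-2^{-n},\,1$.
\end{itemize}
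The gaps within the ramps, and the two gaps separating the ramps from the word, have label $R_1p$ and color $1$. We call $t$ the {\sl parameter} of a ramp node. By construction,
\begin{equation}\label{mono}
X'\subseteq X\ \Longrightarrow\ \ell(X)\preceq\ell(X').
\end{equation}
Every node has a child node with the same label, and so contains nodes with that label at all higher levels.

A {\sl row} is a finite sequence of disjoint cells, listed from left to right, whose union is a closed interval. Its cells may have different levels. They are alternately nodes and gaps, and the first and the last (which may coincide) are called its {\sl end nodes}.

\begin{lemma}\label{universal}
Let $X$ be a node with label $p$, and let $n\geq0$.
\begin{enumerate}
\item Every word over $p$ is carried by a row in $X$ whose cells have level greater than $n$.
\item Let $Z\in\cK$ and $\varepsilon>0$. Let $q_1,\dots,q_{2m+1}\in P_Z$ satisfy $p|_Z\preceq q_i$, and prescribe colors for the even indices. Then $X$ contains a row $X_1,\dots,X_{2m+1}$ of cells of level greater than $n$, with these colors, such that $d(\ell(X_i)|_Z,q_i)\leq\varepsilon$ for all $i$.
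\end{enumerate}
\end{lemma}

\begin{proof}
(1) The word equals $W_k(p)$ for arbitrarily large $k$, and $X$ contains a node of level $k$ with label $p$.

(2) By Lemma \ref{labels}(3), extend $q_i$ to $\hat q_i\succeq p$. Choose $q'_i\in\Lambda$ with $d(q'_i,\hat q_i+\varepsilon/2)\leq\varepsilon/2$. Then $d(q_i',\hat q_i)\leq\varepsilon$, and $p\preceq\hat q_i\preceq q'_i$ by Lemma \ref{labels}(1). Now apply (1).
\end{proof}

Let $K$ be the set of points which lie in nodes of all levels. It is a Cantor set containing $0$ and $1$, and the components of $[0,1]\setminus K$ are the gaps. For $\xi\in K$, let $X_n(\xi)$ be the node of level $n$ containing $\xi$, and let $p_n(\xi)=(b_n(\xi),c_n(\xi))$ be its label. By \eqref{mono}, $c_n(\xi)$ increases to a limit $c(\xi)\in[0,+\infty]$. If $c(\xi)<+\infty$, then $(b_n(\xi))$ is a Cauchy sequence, and its limit $b_\xi\in S_H$ satisfies
\begin{equation}\label{tail}
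\|b_\xi-b_n(\xi)\|\leq c(\xi)-c_n(\xi).
\end{equation}

\subsection{Slits and hairs}
The cells and their labels do not depend on $Z$, which enters only now. Fix a dense sequence $(z_k)_{k\geq1}$ in $H$, and an enumeration $(r_k)_{k\geq1}$ of $\Q\cap[0,1]$ with $r_1=0$. For $(b,c)\in P_Z$ and $j,k\geq1$ put
\[
\mu_{2k-1}(b):=r_k,\qquad\mu_{2k}(b):=\operatorname{dist}(z_k,b(Z)),\qquad D_j(b,c):=c+\mu_j(b).
\]
Each $\mu_j$ is $1$-Lipschitz with values in $[0,1]$. Hence $D_j$ is $1$-Lipschitz for $d$, non-decreasing for $\preceq$, and satisfies $D_j(p+s)=D_j(p)+s$.

\begin{definition}
In each gap $G$ of color $j$, {\sl mark} the $j$ points which divide $G$ into $j+1$ equal parts. For each such point $x$, the half-line
\[
\{x\}\times\bigl(-\infty,\,-D_j(\ell(G)|_Z)\bigr]
\]
is a {\sl slit of color $j$}. The {\sl brush} $B_Z\subset[0,1]\times(-\infty,0]$ is the closure of the union of all slits. A {\sl hair} is a half-line $\{\xi\}\times(-\infty,-c(\xi)]$ with $\xi\in K$ and $c(\xi)<+\infty$. The end point of a slit or of a hair is its {\sl tip}.
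\end{definition}

\begin{proposition}\label{structure}
Let $Z\in\cK$.
\begin{enumerate}
\item $B_Z$ is the union of the slits and the hairs.
\item If $c(\xi)<+\infty$, the highest point of $\{\xi\}\times\R$ at which the tips of color $j$ accumulate has height $-c(\xi)-\mu_j(b_\xi|_Z)$.
\item Let $Z_k\to Z$. Every point of $B_Z$ is a limit of points $w_k\in B_{Z_k}$, and every cluster point of a sequence $w_k\in B_{Z_k}$ lies in $B_Z$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\xi\in K$. Each gap has finitely many marked points, so all marked points and all points of $K$ close enough to $\xi$ lie in $X_n(\xi)$. The gaps in $X_n(\xi)$ have labels $\succeq p_n(\xi)$. By Lemma \ref{universal}(1), for each $j$ one of them has color $j$ and label $p_n(\xi)$. So the highest tip of color $j$ over $X_n(\xi)$ has height $-D_j(p_n(\xi)|_Z)$. Since $\mu_j\geq\mu_1=0$, the highest slit of any color over $X_n(\xi)$ reaches the height $-c_n(\xi)$. Letting $n\to\infty$ gives (1) and (2).

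The hairs do not depend on $Z$, and the tip of each slit depends continuously on $Z$. This gives the first claim of (3), and the second for cluster points lying over a gap. A cluster point over $\xi\in K$ has height at most $-c_n(\xi)$ for all $n$, so it lies on a hair.
\end{proof}

\section{From homeomorphisms to conjugations}\label{forward}

The aim of this section is the following result.

\begin{proposition}\label{shear}
If $Z,Z'\in\cK$ are homeomorphic, there are an increasing homeomorphism $u$ of $[0,1]$ and a continuous function $v:[0,1]\to\R$ such that $(x,y)\mapsto(u(x),y-v(x))$ maps $B_Z$ onto $B_{Z'}$.
\end{proposition}

Fix a homeomorphism $\theta:Z\to Z'$, and take two copies of the system of cells. A cell with label $(b,c)$ is relabeled by $(b|_Z,c)$ in the first copy and by $(b\circ\theta,c)$ in the second. In this section $\ell$ denotes the new labels, all of which lie in $P_Z$.

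Composition with $\theta$ is an isometry of $S_{Z'}$ onto $S_Z$ which commutes with multiplication by scalars and preserves the images of maps. So in both copies the description of the ramps, \eqref{mono} and Lemma \ref{universal}(2) hold for the new labels. A slit of color $j$ over a gap $G$ has its tip at height $-D_j(\ell(G))$, where the first copy is used for $B_Z$ and the second for $B_{Z'}$.

\begin{definition}
Let $n\geq0$ and $\eta:=2^{-n}$. An {\sl $n$-match} $(J,Y)$ consists of a row $J$ in one copy, a node $Y$ in the other, real {\sl shifts} $s(X)$ for the cells $X$ of $J$, and a real {\sl offset} $a$, such that:
\begin{itemize}
\item[(M1)] $Y$ and the end nodes of $J$ have level at least $n$;
\item[(M2)] $\ell(Y)\preceq\ell(X)+s(X)$ for every cell $X$ of $J$;
\item[(M3)] $d(\ell(Y),\ell(X)+s(X))\leq\eta$ if $X$ is an end node of $J$;
\item[(M4)] $|s(X)-a|\leq6\eta$ for every cell $X$ of $J$.
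\end{itemize}
\end{definition}

The key step is that an $n$-match splits into $(n+1)$-matches in which the roles of the two copies are exchanged.

\begin{lemma}\label{split}
Let $(J,Y)$ be an $n$-match with offset $a$, and let $\eta=2^{-n}$. One can subdivide $J$ into a row $X_1,\dots,X_m$, and partition $Y$ into consecutive intervals $J_1,\dots,J_m$, so that:
\begin{enumerate}
\item if $X_k$ is a node, then $J_k$ is the union of a row which forms with $X_k$ an $(n+1)$-match, whose offset $a_k$ satisfies $|a_k+a|\leq6\eta$;
\item if $X_k$ is a gap, then $J_k$ is a gap of the same color, and $d(\ell(J_k),\ell(X_k)+a)\leq8\eta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $p:=\ell(Y)$, $M:=2^n$ and $t_i:=|1-i\eta|$ for $0\leq i\leq2M$. We cut $J$ into $2M$ pieces, copy each piece inside a ramp node of $Y$, and assign the rest of $Y$ to the nodes at which the cuts were made.

\smallskip
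{\sl Step 1: cutting $J$.} Let $N$ and $N'$ be the first and last nodes of $J$, possibly equal. Replace them by their children, and subdivide the other nodes until all nodes have level greater than $n$. This is the row $X_1,\dots,X_m$. Each new cell inherits the shift of the cell of $J$ containing it. Write $\tl(X):=\ell(X)+s(X)$. By (M2) and \eqref{mono}, $p\preceq\tl(X_k)$ for all $k$.

By (M1), every multiple of $\eta$ in $[0,1]$ occurs as a parameter on the ramps of $N$, $N'$ and $Y$. Let $A_i$ be the node with parameter $t_i$ on the left ramp of $N$ if $0\leq i\leq M$, and on the right ramp of $N'$ if $M<i\leq2M$. Then $A_0=X_1$ and $A_{2M}=X_m$. By (M3) and Lemma \ref{labels}(2),
\begin{equation}\label{e1}
d(\tl(A_i),R_{t_i}p)\leq\eta.
\end{equation}
For $1\leq i\leq2M$, let $\cA_i$ be the part of the row from $A_{i-1}$ to $A_i$, both included, and put $q_i:=R_{\min\{t_{i-1},t_i\}}p$. We claim that
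\begin{equation}\label{e2}
q_i\preceq\tl(X)+\eta\qquad\text{for every cell $X$ of $\cA_i$.}
\end{equation}
For $i=M+1$ this holds because $q_i=p$. For any other $i$, the row $\cA_i$ lies along a single ramp. If $A$ is the one of $A_{i-1},A_i$ with the smaller parameter, then $\tl(A)\preceq\tl(X)$, while $q_i\preceq\tl(A)+\eta$ by \eqref{e1} and Lemma \ref{labels}(1).

\smallskip
{\sl Step 2: cutting $Y$.} Let $C_0,\dots,C_{2M+1}$ be, from left to right, the nodes of the two ramps of $Y$ whose parameters are multiples of $\eta$. Then $C_0$ and $C_{2M+1}$ are the first and last children of $Y$ and have label $R_1p$, while $\ell(C_i)=q_i$ for $1\leq i\leq2M$. For these $i$, by \eqref{e2} and Lemma \ref{universal}(2), $C_i$ contains a row $\cA'_i$ of cells of level greater than $n$, with the same length and colors as $\cA_i$, such that
\begin{equation}\label{e3}
d(\ell(X'),\tl(X)+\eta)\leq\eta/4
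\end{equation}
whenever the cell $X'$ of $\cA'_i$ corresponds to the cell $X$ of $\cA_i$. We call $X'$ a {\sl replica} of $X$. Let $\cA'_0$ and $\cA'_{2M+1}$ be the rows consisting of $C_0$ alone and of $C_{2M+1}$ alone. Subdividing $Y$ finitely many times, we obtain a row with union $Y$ which includes all of $\cA'_0,\dots,\cA'_{2M+1}$.

If $X_k$ is not one of the $A_i$, it has exactly one replica, which we take as $J_k$. If $X_k=A_i$, we let $J_k$ run from the last node of $\cA'_i$ to the first node of $\cA'_{i+1}$, both included. Its end nodes are replicas of $A_i$, except for $C_0$ when $i=0$ and $C_{2M+1}$ when $i=2M$. The intervals $J_1,\dots,J_m$ partition $Y$ in this order. Statement (2) follows from \eqref{e3} and (M4).

Let $X_k=A_i$, and let $X''$ be any cell of the row $J_k$. It is contained in a child of $Y$ lying between $C_i$ and $C_{i+1}$, both included. All these children have labels $\succeq R_tp$, where $t=\max\{t_i-\eta,0\}$. By \eqref{e1} and Lemma \ref{labels}(2), $d(\tl(A_i),R_tp)\leq3\eta$. Therefore
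\begin{equation}\label{e4}
\tl(A_i)\preceq\ell(X'')+3\eta.
\end{equation}

\smallskip
{\sl Step 3: the new shifts.} Let $X_k$ be a node. Put $a_k:=-s(X_k)$, so that $|a_k+a|\leq6\eta$. Condition (M1) holds for $(J_k,X_k)$ with $n+1$ in place of $n$. We define shifts $s'$ on the cells of $J_k$ as follows.
\begin{itemize}
\item For a replica $X'$ of $X_k$, put $s'(X'):=a_k-3\eta/4$. By \eqref{e3}, $\ell(X')+s'(X')$ is within $\eta/4$ of $\ell(X_k)+\eta/4$. Hence it is within $\eta/2$ of $\ell(X_k)$ and, by Lemma \ref{labels}(1), it is $\succeq\ell(X_k)$.
\item If $X_k=A_0$, both $\ell(C_0)$ and $\ell(A_0)$ have first component $0$. So we can choose $s'(C_0)$ with $\ell(C_0)+s'(C_0)=\ell(A_0)$. By \eqref{e1}, $|s'(C_0)-a_k|\leq\eta$. We treat $C_{2M+1}$ in the same way if $X_k=A_{2M}$.
\item For a cell $X''$ of $J_k$ which is not an end node, put $s'(X''):=a_k+3\eta$. Then $\ell(X_k)\preceq\ell(X'')+s'(X'')$ by \eqref{e4}.
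\end{itemize}
This proves (M2) and (M3) for $n+1$. In all cases $|s'-a_k|\leq3\eta=6\cdot2^{-(n+1)}$, which is (M4).
\end{proof}

\begin{proof}[Proof of Proposition \ref{shear}]
The two nodes of level $0$ form a $0$-match, with shift and offset $0$. Apply Lemma \ref{split} repeatedly to all the matches obtained. At stage $n$, the two copies of $[0,1]$ are partitioned into the same number of intervals, which are alternately closed {\sl blocks} and gaps. Corresponding blocks form $n$-matches, whose row is in the first copy for even $n$ and in the second for odd $n$. Corresponding gaps have the same color, and they correspond at all later stages.

For $n\geq1$, every block of stage $n$, in either copy, is contained in a node of level at least $n-1$. So the lengths of the blocks tend to $0$ uniformly, and every gap eventually appears in the partition. We obtain an increasing, color-preserving bijection $\sigma$ from the gaps of the first copy onto those of the second. Let $u$ map each gap $G$ onto $\sigma G$ in an increasing affine way. Since the gaps have dense union, $u$ extends to an increasing homeomorphism of $[0,1]$. It maps the marked points of $G$ onto those of $\sigma G$.

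For a block $E$ of stage $n$ in the first copy, whose match has offset $a$, put $\alpha(E):=(-1)^na$. For a gap $G$ of color $j$ in the first copy, put
\[
e(G):=D_j(\ell(\sigma G))-D_j(\ell(G)).
\]
By Lemma \ref{split}, every block $E'\subset E$ and every gap $G\subset E$ of the partition of stage $n+1$ satisfy
\[
|\alpha(E')-\alpha(E)|\leq6\cdot2^{-n},\qquad|e(G)-\alpha(E)|\leq8\cdot2^{-n}.
\]
Summing over the later stages, both differences are at most $12\cdot2^{-n}$ for all later blocks $E'\subset E$ and all gaps $G\subset E$.

For $\xi\in K$, let $E_n(\xi)$ be the block of stage $n$ containing $\xi$, and define $v(\xi):=\lim_n\alpha(E_n(\xi))$. Put $v:=e(G)$ at the marked points of each gap $G$, and interpolate linearly on the intervals into which they divide $G$. Then $v$ is continuous on the closure of each gap, and $|v-\alpha(E)|\leq12\cdot2^{-n}$ on each block $E$ of stage $n$. Since $E_n(\xi)$ and its adjacent gaps form a neighborhood of $\xi$ in $[0,1]$, the function $v$ is continuous.

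By the definition of $e$, the homeomorphism $(x,y)\mapsto(u(x),y-v(x))$ of $[0,1]\times\R$ maps the slits of $B_Z$ onto those of $B_{Z'}$. Taking closures, it maps $B_Z$ onto $B_{Z'}$.
\end{proof}

\section{From conjugations to homeomorphisms}\label{converse}

Let $I$ be an open interval or the circle. Choose a compact arc in $I$, identify it affinely with $[0,1]$, and regard $B_Z$ as a subset of $I\times\R$. Let $F$ be a finite, possibly empty, union of half-lines $\{x\}\times(-\infty,y]$ with abscissae outside this arc. Let $L\subset I$ consist of $K$, the marked points and the abscissae of $F$. The set $L$ is compact, totally disconnected and independent of $Z$, and $K$ is the set of its non-isolated points.

\begin{proposition}\label{recover}
Let $Z,Z'\in\cK$. If a homeomorphism $\tau$ of $I\times\R$ commutes with $\Phi_1$ and maps $F\cup B_Z$ onto $F\cup B_{Z'}$, then $Z$ and $Z'$ are homeomorphic.
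\end{proposition}

For the proof, let $\Gamma:=\{(\xi,-c(\xi)):\xi\in K,\ c(\xi)<+\infty\}$ be the set of tips of hairs. It is non-empty and independent of $Z$. It is also a $G_\delta$ set, hence a Baire space, because
\[
\Gamma=\bigl(B_Z\cap(K\times\R)\bigr)\setminus\bigcup_{m\geq1}\Phi_{-1/m}(B_Z).
\]

\begin{lemma}\label{generic}
The set $\Gamma_0$ of those $(\xi,-c(\xi))\in\Gamma$ for which $b_\xi:H\to H$ is injective is a dense $G_\delta$ subset of $\Gamma$.
\end{lemma}

\begin{proof}
The map $(\xi,-c(\xi))\mapsto b_\xi$ is continuous on $\Gamma$. Indeed, if $\xi'\in K\cap X_n(\xi)$ and $c(\xi')<+\infty$, then \eqref{tail} gives
\[
\|b_{\xi'}-b_\xi\|\leq|c(\xi')-c(\xi)|+2(c(\xi)-c_n(\xi)).
\]
Let $O_m$ be the set of $b\in S_H$ such that $b(z)\neq b(z')$ whenever $\|z-z'\|\geq1/m$. It is open, by compactness. It is dense, because injective maps are dense: given $b$, keep its first $N$ coordinates and replace the $(N+k)$-th by $2^{-N}$ times the $k$-th coordinate of the variable, for all $k\geq1$.

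It remains to show that the preimage of $O_m$ is dense in $\Gamma$. Let $(\xi,-c(\xi))\in\Gamma$ and $n\geq1$. Choose $b\in S^0\cap O_m$ with $\|b-b_n(\xi)\|\leq1/n$. Then $q:=(b,c_n(\xi)+1/n)\succeq p_n(\xi)$, so $X_n(\xi)$ contains a node with label $q$, by Lemma \ref{universal}(1). Passing repeatedly to a child node with the same label, we find $\xi_n\in K\cap X_n(\xi)$ with $(b_{\xi_n},c(\xi_n))=q$. Thus $b_{\xi_n}\in O_m$, and $(\xi_n,-c(\xi_n))\to(\xi,-c(\xi))$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{recover}]
The closure of $\bigcup_{n\geq0}\Phi_n(F\cup B_Z)$ is $L\times\R$, and the same holds for $Z'$. So $\tau$ preserves $L\times\R$ and permutes its components, which are vertical lines. It induces a homeomorphism $u$ of $L$, and necessarily $u(K)=K$. On each of these lines $\tau$ is increasing, since it commutes with $\Phi_1$. It maps tips to tips, and $\tau(\Gamma)=\Gamma$.

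Next, $\tau$ permutes the components of $(I\setminus K)\times\R$, and preserves the number of lines of $L\times\R$ which each of them contains. All but at most two components of $I\setminus K$ are gaps, and for a gap this number is its color. Hence, with finitely many exceptions, $\tau$ and $\tau^{-1}$ map tips of slits to tips of slits of the same color.

Let $c(\xi)<+\infty$ and $\xi':=u(\xi)$. By Proposition \ref{structure}(2), for every $j$,
\[
\tau\bigl(\xi,-c(\xi)-\mu_j(b_\xi|_Z)\bigr)=\bigl(\xi',-c(\xi')-\mu_j(b_{\xi'}|_{Z'})\bigr).
\]
Compare the colors $j=2k$ and $j=2m-1$. As $\tau$ is increasing on $\{\xi\}\times\R$, for all $k,m$,
\[
\operatorname{dist}(z_k,b_\xi(Z))<r_m\iff\operatorname{dist}(z_k,b_{\xi'}(Z'))<r_m.
\]
Thus every $z_k$ has the same distance from the two compact sets, and $b_\xi(Z)=b_{\xi'}(Z')$.

By Lemma \ref{generic} and Baire's theorem, $\Gamma_0\cap\tau^{-1}(\Gamma_0)\neq\emptyset$. So we can choose $\xi$ such that both $b_\xi$ and $b_{\xi'}$ are injective. Then $b_{\xi'}^{-1}\circ b_\xi$ is a homeomorphism of $Z$ onto $Z'$.
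\end{proof}

\section{The complexity of topological conjugation}\label{proofmain}

We use Carath\'eodory's kernel theorem \cite[Thm. 1.8]{Po} in the following form. Let $h$ and $h_k$ be univalent in $\D$, with $h_k(0)=h(0)$ and $h'_k(0)/h'(0)>0$. Assume that every compact subset of $h(\D)$ lies in $h_k(\D)$ for large $k$, and that every finite boundary point of $h(\D)$ is a limit of points $w_k\notin h_k(\D)$. Then $h_k\to h$ and $h_k^{-1}\to h^{-1}$ locally uniformly. In particular, if all the images are forward invariant under the same flow $\Phi_t$, the associated semigroups converge.

\begin{proof}[Proof of Theorem \ref{main}]
Let $(\Omega,h,\Phi_t)$ be the model of $(\vp_t)$, and let $B$ be its omitted set. Choose a dense sequence in $B$, and let $F_m\subseteq B$ be the union of the downward half-lines issuing from its first $m$ points (put $F_m:=\emptyset$ if $B=\emptyset$). Choose a compact arc of $I$ which misses their abscissae, place $B_Z$ over it as in Section \ref{converse}, and set
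\[
B_{m,Z}:=F_m\cup\Phi_{-m}(B_Z).
\]
The second set lies in $\{y\leq-m\}$. So every compact subset of $h(\D)$ misses $B_{m,Z}$ for all $Z$, once $m$ is large. For large $m$, let $h_{m,Z}$ be the Riemann map onto $\Omega\setminus B_{m,Z}$ with $h_{m,Z}(0)=h(0)$ and $h'_{m,Z}(0)/h'(0)>0$. It defines a semigroup with model $(\Omega,h_{m,Z},\Phi_t)$, which therefore has the required type and derivative.

Each finite boundary point of $h(\D)$ lies in $\de\Omega$ or in $B$, and in the latter case it is a limit of points of $F_m$. By the kernel theorem, for any sequence $(Z_m)$ in $\cK$ the semigroups defined by $h_{m,Z_m}$ converge to $(\vp_t)$. Hence we can fix $m$ such that
\[
\vp^Z_t:=h_{m,Z}^{-1}\circ\Phi_t\circ h_{m,Z}
\]
defines an element of $\mathcal U$ for every $Z\in\cK$. By Proposition \ref{structure}(3) and the kernel theorem, it depends continuously on $Z$.

(1) implies (2). Take $u$ and $v$ from Proposition \ref{shear}. Extend $u$ to $I$ by the identity, and extend $v$ continuously to $I$ so that it vanishes at the abscissae of $F_m$. Then $(x,y)\mapsto(u(x),y-v(x))$ maps $B_{m,Z}$ onto $B_{m,Z'}$, and Lemma \ref{model}(1) applies.

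(2) implies (3) trivially.

(3) implies (1). Let $\tau$ be given by Lemma \ref{model}(2), and apply Proposition \ref{recover} to $\Phi_m\circ\tau\circ\Phi_{-m}$, with $F=\Phi_m(F_m)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{complete}]
With the compact-open topologies, the Polish group of homeomorphisms of $\D$ acts continuously by conjugation on the Polish spaces $C([0,+\infty)\times\D,\D)$ and $C(\D,\D)$. The spaces in the statement are Borel subsets of these. For the types, this is because they are determined by the limits of $k(0,\vp_n(0))$, $k(0,\vp_n(0))/n$ and $k(\vp_n(0),\vp_{n+1}(0))$, where $k$ is the hyperbolic distance. So in each case topological conjugation reduces to an orbit equivalence relation.

Every non-empty open set of semigroups contains one which is not an elliptic group, since $e^{i\vartheta t}z$ is the limit of $e^{(i\vartheta-\varepsilon)t}z$ as $\varepsilon\downarrow0$. So in each case Theorem \ref{main} gives a continuous reduction from homeomorphism on $\cK$, by $Z\mapsto(\vp^Z_t)$ or by $Z\mapsto\vp_1^Z$. Theorem \ref{ziel} concludes the proof.
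\end{proof}

\section{Boundary invariants in the elliptic case}\label{elliptic}

In this section $I$ is the circle, and primes refer to the semigroup $(\vp'_t)$.

\subsection{A class for which the life-time is a complete invariant}

\begin{proof}[Proof of Theorem \ref{boundary}(1)]
The condition is necessary by \cite[Thm. 1.1]{BCD}. We prove that it is sufficient.

There are no boundary fixed points, so $T$ is finite everywhere, by Theorem \ref{known}(1) and \eqref{life}. The decreasing compact sets $\{\zeta\in\de\D:|\vp_n(\zeta)|=1\}$ then have empty intersection, so $\vp_n(\oD)\subset\D$ for some $n$. Hence $h=\Phi_{-n}\circ h\circ\vp_n$ is continuous on $\oD$. Write $h(\zeta)=({\sf x}(\zeta),{\sf y}(\zeta))$ for $\zeta\in\de\D$. The maps ${\sf x}$ and ${\sf y}$ are continuous. As $h(\D)$ is bounded, $\psi$ is finite and ${\sf x}:\de\D\to I$ is onto.

We claim that ${\sf x}(\zeta_1)={\sf x}(\zeta_2)$ if and only if $\zeta_1$ and $\zeta_2$ lie in a connected subset of $\de\D$ on which $T$ has at most one zero. By \eqref{life}, the path $\vp_t(\zeta)$, $0\leq t\leq T(\zeta)$, joins $\zeta$ to $\beta({\sf x}(\zeta))$ in $\de\D$. Along it ${\sf x}$ is constant and the life-time is $T(\zeta)-t$. This proves the ``only if'' part. It also shows that every fiber of ${\sf x}$ which meets $\{T>0\}$ contains a non-degenerate arc, so there are only countably many such fibers. Thus, on a connected set where $T$ has at most one zero, ${\sf x}$ takes countably many values and must be constant. The claim follows.

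The same holds for $(\vp'_t)$. So, if $T'\circ g=T$, there is a bijection $u$ of $I$ with $u\circ{\sf x}={\sf x}'\circ g$. It is a homeomorphism, since ${\sf x}$ and ${\sf x}'$ are quotient maps. Put $v:=\psi-\psi'\circ u$. By \eqref{life},
\[
v\circ{\sf x}=({\sf y}+T)-({\sf y}'+T')\circ g={\sf y}-{\sf y}'\circ g,
\]
so $v$ is continuous. The map $(x,y)\mapsto(u(x),y-v(x))$ sends $B$ onto $B'$, and Lemma \ref{model}(1) applies.
\end{proof}

\subsection{The boundary dynamics does not see the compact space}

\begin{proof}[Proof of Theorem \ref{boundary}(2)]
After a translation of the heights, the omitted sets are $F\cup B_Z$ and $F\cup B_{Z'}$, as in Section \ref{converse}. We count the half-lines of $F$ among the slits. The set $\Sigma$ of abscissae of slits is the set of isolated points of $L$, and it does not depend on $Z$.

For $x\in\Sigma$, the map $h^{-1}$ extends continuously to the two sides and the tip of the isolated slit over $x$, and maps them onto an open arc $A_x\subset\de\D$ containing $\beta(x)$. Parametrize $A_x$ by $r\in\R$, where $|r|$ is the difference in height from the tip and the sign of $r$ gives the side. On $A_x$ we have $T=|r|$, the semigroup moves $r$ towards $0$ with unit speed up to time $T$, and every $\vp_t$ has unrestricted limits. The arcs $A_x$ are pairwise disjoint, and $\beta(\tilde x)\notin A_x$ for $\tilde x\neq x$. The curves $h^{-1}(\{x\}\times(\psi(x),+\infty))$, $x\in I$, are disjoint and join $\beta(x)$ to the Denjoy\,--\,Wolff point, so $\beta$ weakly preserves the cyclic order. Consequently the cyclic order on $\de\D$ of the points with parameters $(x,r)$ does not depend on $Z$.

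We show that the union $A$ of the arcs $A_x$ is dense in $\de\D$. Let $c(\xi)<+\infty$. For large $n$, the node $X_{n+1}(\xi)$ is neither the first nor the last child of $X_n(\xi)$. By the shape of the ramps, on each side of it there is another child node whose label has second component at most $c_{n+1}(\xi)+2^{-n}$. As in the proof of Proposition \ref{structure}, it follows that the tip of the hair over $\xi$ is a limit of tips of slits from both sides. So the tip is the only point of the hair accessible from $h(\D)$.

Suppose that an open arc misses $A$. At almost every point $\zeta$ of this arc, $h(\zeta)$ is finite. It must then be the tip of the hair over some $\xi$, and $\zeta=\beta(\xi)$ by \eqref{life}. Take three such points in the arc. Between any two of the corresponding $\xi$, on either side, there are points of $\Sigma$. Since $\beta$ is monotone, the arc contains $\beta(x)$ for some $x\in\Sigma$, a contradiction.

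Therefore the map $A\to A'$ which preserves the parameters $(x,r)$ extends to a homeomorphism $g$ of $\de\D$. By density, a point of $\de\D\setminus A$ is determined by the cut which it defines in the cyclically ordered set $\Sigma$. As the points of $\Sigma$ are isolated, every cut is defined by some $x\in I\setminus\Sigma$, and $\beta(x)$ defines the same cut. Hence
\[
\de\D\setminus A=\beta(I\setminus\Sigma),\qquad g\circ\beta=\beta'.
\]

It remains to see that the nature of $\beta(x)$, for $x\notin\Sigma$, does not depend on $Z$. The set $\{\psi=-\infty\}$ is independent of $Z$. If $x$ belongs to it, then by Theorem \ref{known} the point $\beta(x)$ is a boundary fixed point and a point of continuity. It is regular or super-repelling of first type according to the component of $\{\psi=-\infty\}$ containing $x$.

Otherwise there is a hair over $x$, the angular limit $h(\beta(x))$ is its tip by Lindel\"of's theorem, and $T(\beta(x))=0$. Every neighborhood of $\beta(x)$ contains an end of one of the arcs $A_{\tilde x}$, and hence points of arbitrarily large life-time. Since $\vp_t(\beta(x))\in\D$ for $t>0$, no such $\vp_t$ has an unrestricted limit at $\beta(x)$.

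Finally, by this description the maximal contact arcs are the halves $\{r>0\}$ and $\{r<0\}$ of the arcs $A_x$. Thus $g$ has all the stated properties.
\end{proof}

\end{document}
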